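# The critical dimension of single-index modulated multiple testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-index modulated (SIM) multiple testing projects several statistics per hypothesis onto a direction learned from the same data. Du and Zhang justified it asymptotically for two statistics and a fixed proportion of signals. We give a version that controls the false discovery rate for every number of hypotheses and every dimension $d$, provided the nulls are independent and centrally symmetric. We then determine how large $d$ may be. In the sparse normal model with unknown mean and covariance there is an explicit critical dimension $d^*$. For $d\le(1-\varepsilon)d^*$, our procedure attains the power of an oracle that knows the direction. For $d\ge(1+\varepsilon)d^*$, no procedure has nontrivial power in the worst case. This holds at every vanishing proportion of signals with a growing number of them, and at every signal strength for which the oracle has nontrivial power.

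## 1. Introduction

A hypothesis in a large screening study often comes with many measurements, such as a gene's statistics across tissues or a variant's associations with many traits. If the signals share a direction, projecting onto it can greatly increase power. That direction usually has to be learned from the data being tested.

Du and Zhang [8] proposed the SIM procedure for bivariate $p$-values. They proved that the direction giving the most rejections is consistent (their Theorem 1), and that the false discovery rate (FDR) is controlled asymptotically (their Theorem 3). Later methods learn a score with finite-sample control by using mirror counts [2, 4], masking [12], or a sample from the null [13, 14]. The power of splitting and masking rules that learn a direction is compared in [6]. For univariate statistics, the sharp power boundary is given in [1].

These results do not say how many coordinates can be combined before learning the direction becomes impossible. The closest answers come from clustering. Ndaoud [16] found the exact recovery threshold of a symmetric isotropic mixture, and Davis, Díaz and Wang [7] treated balanced mixtures with unknown covariance. Barbier and Macris [5] derived a mutual information formula for a sparse rank-one model with known noise covariance, $d$ proportional to the number $m$ of rows, and signal proportion $m^{-\beta}$ with $\beta<1/3$. The 0–1 transition they read from it is one limiting case of our formula.

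We construct a single procedure with three properties.

- It controls the FDR in finite samples under symmetry alone.
- It retains the conclusions of [8] in their setting.
- It attains the oracle's power up to the exact dimension at which this becomes impossible.

The first property rests on known devices. The third, with its matching lower bound, is the main result and is new to our knowledge.

Section 2 describes the procedure, and Section 3 treats FDR control. Section 4 identifies the critical dimension, and Section 5 gives a short discussion. Proofs are in Appendices A–C.

## 2. Overview of the procedure

### 2.1. Review of the SIM procedure

We observe $Z_1,\dots,Z_m\in\mathbb R^d$. Let $S$ be the set of nonnull indices. A procedure makes $R$ rejections, of which $V$ are false. Write $\mathrm{FDP}=V/(R\vee1)$ and $\mathrm{FDR}=\mathbb E\,\mathrm{FDP}$.

In [8], $d=2$ and $Z_i=-(\Phi^{-1}(p_{i1}),\Phi^{-1}(p_{i2}))$. Thresholding their index amounts to rejecting on a half-space
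$$h=\{z:w^\top z>t\},\qquad |w|=1,\quad t\ge0.$$
Let $R(h)$ count the observations in $h$, and let $R^-(h)=R(-h)$ be the mirror count. Up to a normalizing factor, their nonparametric method maximizes $R(h)$ subject to $R^-(h)\le\alpha R(h)$. We call this maximization, in any dimension, the *uncorrected rule*.

### 2.2. Outline of the cross-fitted procedure

Fix $\alpha\in(0,1)$ and $\delta\in(0,\alpha/2]$, and put $\alpha_*=\alpha-\delta$.

(a) A half-space is a candidate of order 0. It is *admissible* if $R^-+c_0\le\alpha_*R$, where
$$c_0=\{2m\log(2N_0/\delta)\}^{1/2},\qquad N_0=\sum_{l\le d+1}\binom{2m}{l}.$$

(b) For each $j=1,\dots,m$, assign the hypotheses independently and uniformly to $K_j=2+\lfloor\log j\rfloor$ folds.

(c) For fold $f$, let $Z$ be the matrix of observations outside it, and let $P$ be the projection onto the column space of $Z$. Compute
$$\hat T=\arg\max_{|T|=j}1_T^\top P1_T,\qquad \hat w_{j,f}=(Z^\top Z)^{-1}Z^\top1_{\hat T}.\tag{2.1}$$
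Set $\hat w_{j,f}=0$ if this is undefined.

(d) Given thresholds $t_f\ge0$, a candidate of order $j$ rejects each $i$ in fold $f$ with $\hat w_{j,f}^\top Z_i>t_f$. Let $R^-$ count, over all folds, those with $\hat w_{j,f}^\top Z_i<-t_f$. The candidate is admissible if
$$(1+4/K_j)R^-+c_j\le\alpha_*R,$$
where $c_j=K_j^2y_j$ and $y_j=\log\{K_j(j+1)(j+2)/\delta\}$.

(e) Report an admissible candidate with the most rejections. If there is none, reject nothing.

The criterion in (2.1) is a fixed-size version of the one in [7]. The use of folds follows [10], and the offsets follow the simultaneous bounds of [11].

## 3. Control of the FDR

Our first condition holds when the null vectors are centrally symmetric, mutually independent, and independent of the nonnulls.

**(A1)** Given $S$, the joint law of the data is unchanged when any one null $Z_i$ is replaced by $-Z_i$.

**Theorem 1.** *Under (A1), for all $m$ and $d$, $\mathbb P(\mathrm{FDP}>\alpha-\delta)\le\delta$. In particular, $\mathrm{FDR}\le\alpha$.*

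The next theorem covers the setting of [8], including weak dependence.

**(A2)** There are $\pi\in[0,1]$ and laws $F_0,F_1$, with $F_0$ centrally symmetric, such that uniformly over open half-spaces $h$,
$$\frac{\#\{i\notin S:Z_i\in h\}}m=(1-\pi)F_0(h)+o_P(1),\qquad \frac{\#\{i\in S:Z_i\in h\}}m=\pi F_1(h)+o_P(1).$$

The laws may depend on $m$. For an independent two-groups sample with a symmetric null, (A2) holds whenever $d=o(m)$, by the Vapnik–Chervonenkis inequality.

Put $F=(1-\pi)F_0+\pi F_1$. Let $\varrho(w,\gamma)$ be the supremum of $F(h)$ over half-spaces in direction $w$ with $F(-h)\le\gamma F(h)$, where $\sup\emptyset=0$. This is the population rejection rate of the index $w$. Let $\varrho(\gamma)=\sup_w\varrho(w,\gamma)$.

**Theorem 2.** *Assume (A2), $\delta\to0$ and $d+\log(1/\delta)=o(m)$.*

(a) *For each $\gamma<\alpha$, $R/m\ge\varrho(\gamma)-o_P(1)$.*

(b) *If $d$ is fixed and $\liminf\varrho(\gamma)>0$ for some $\gamma<\alpha$, then $\limsup\mathrm{FDR}\le\alpha$, even without (A1).*

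(c) *Let $F$ be fixed. Suppose that for each $\eta>0$ there are $\gamma<\alpha<\gamma'$ with $\sup_{|w-w_0|>\eta}\varrho(w,\gamma')<\varrho(w_0,\gamma)$. Then the direction of the admissible half-space with the most rejections tends to $w_0$ in probability.*

**Remark 1.** Condition (A2) combines the symmetry condition of [8] with the conclusion of their Lemma 1, taken over all directions. We do not use their condition (C3), which requires a step function of the direction to be Lipschitz and hence constant. Restricting step (a) and $\varrho$ to a set of directions, such as their quadrant, does not affect the proofs.

## 4. The critical dimension under normality

### 4.1. Definition of the critical dimension

The model that motivates the single index in [8] is a normal mixture with a common covariance. We take its $d$-variate form.

**(A3)** The $Z_i$ are independent. Each is null with law $N(0,\Sigma)$ with probability $1-\pi$, and nonnull with law $N(\mu,\Sigma)$ otherwise. Here $\Sigma$ is positive definite.

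All parameters may depend on $m$. Write
$$k=m\pi,\qquad L=\log(1/\pi),\qquad a=\sqrt{2L},\qquad \Delta^2=\mu^\top\Sigma^{-1}\mu.$$

**(A4)** $k\to\infty$, $\pi\to0$, and $\Delta-a\to b\in(-\infty,\infty]$.

If $\Delta-a\to-\infty$, even a known direction gives no nontrivial power [1]. With $\xi\sim N(0,1)$, define
$$J=\mathbb E(\Delta^2/2+\Delta\xi-L)_+,\qquad g(x)=\frac x2\log\Big(1+\frac{k\Delta^2}x\Big).$$
The function $g$ increases from $0$ to $k\Delta^2/2$, and $0<J<\Delta^2/2$ for large $m$. Define $d_0$ and $d^*$ by
$$g(d_0)=kJ,\qquad \frac1{d^*}=\frac1{d_0}+\frac1m.\tag{4.1}$$
Informally, $kJ$ is the evidence carried by the signals, $g(d)$ is the cost of locating $\mu$, and $1/m$ accounts for the unknown $\Sigma$.

With $\psi(x)=\mathbb E(x+\xi)_+$, the definition gives the following equivalents.

| Signal strength | $d^*$ is asymptotic to |
|---|---|
| $\Delta-a\to b\in\mathbb R$ | $4\psi(b)\,k\sqrt{2L}/\log L$ |
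| $\Delta/a\to\omega\in(1,\infty)$ | $k\Delta^2/s$, where $s^{-1}\log(1+s)=1-\omega^{-2}$ |
| $\Delta/a\to\infty$ | $\{4L/(k\Delta^4)+1/m\}^{-1}$ |

The transition in [5] corresponds to the last row without the term $1/m$.

### 4.2. Estimation of the direction

The index $w$ has signal strength $\Delta(w)=w^\top\mu/(w^\top\Sigma w)^{1/2}$. The ratio $\Delta(w)/\Delta$ is the cosine of the angle, in the inner product $\Sigma$, between $w$ and the optimal direction $\Sigma^{-1}\mu$. Let
$$j^*=\lfloor k\Phi(b)\{1-(\log k)^{-1/2}\}\rfloor.$$
From now on $\varepsilon\in(0,1)$ is fixed.

**Theorem 3.** *Assume (A3) and (A4).*

(a) *Let $d\le(1-\varepsilon)d^*$. Compute $\hat w$ by (2.1) with $j=j^*$, from all the data or from the complement of one fold. Then $\Delta(\hat w)-a\to b$ in probability. If $\Delta/a\to1$, it follows that $\Delta(\hat w)/\Delta\to1$.*

(b) *Let $d\ge(1+\varepsilon)d^*$ and $\Delta/a\to1$. For every estimator $\hat w\ne0$ there is a sequence of means of norm $\Delta$, with $\Sigma=I$, along which $\Delta(\hat w)/\Delta\to0$ in probability.*

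### 4.3. Power

Put $\mathrm{Pow}=(R-V)/k$. Our main theorem shows that the attainable power drops from the oracle value to zero at $d^*$.

**Theorem 4.** *Assume (A3) and (A4).*

(a) *If $d\le(1-\varepsilon)d^*$ and $\log(1/\delta)\le\sqrt k$, the procedure of Section 2.2 satisfies $\mathrm{Pow}\to\Phi(b)$ in probability.*

(b) *For every $d$, every $\eta>0$ and every procedure, even one that knows all parameters,*
$$\mathbb P\{\mathrm{Pow}\ge\Phi(b)+\eta,\ \mathrm{FDP}\le1-\eta\}\to0.$$

(c) *Let $d\ge(1+\varepsilon)d^*$. For every procedure, even one that knows $k$ and $\Delta$, there is a sequence $(\mu,\Sigma)$ with the given $\Delta$ along which*
$$\min(\mathrm{Pow},\,1-\mathrm{FDP})\to0\quad\text{in probability}.$$
*If $d\ge(1+\varepsilon)d_0$, one can take $\Sigma=I$.*

The procedure in (a) uses none of $k,\Delta,\mu,\Sigma$, and any fixed $\delta$ is allowed. Part (b) is a variant of the bound in [1]. Part (c) gives $\mathbb E\,\mathrm{Pow}\le\mathrm{FDR}+o(1)$, which is no better than rejecting everything on the toss of a biased coin.

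Under (A4) we always have $d^*/k\to\infty$. The uncorrected rule therefore fails well below the critical dimension, as the next result shows.

**Proposition 1.** *Under (A3), if $k\to\infty$, $\pi\to0$ and $d/k\to\infty$, the uncorrected rule has $\mathrm{FDP}\to1$ in probability.*

## 5. Discussion

Validity of the cross-fitted procedure needs only symmetry, while the exact value of $d^*$ uses normality and a common mean shift. Knowledge of $\Sigma$ changes the first-order threshold only when $d_0$ is at least of order $m$.

The search in (2.1) is combinatorial, and we do not claim that $d^*$ can be reached in polynomial time. We also leave open the window $d/d^*\to1$, and the optimal power when $\pi$ is fixed and $d$ is proportional to $m$.

## Appendix A: Proofs for Section 3 and Proposition 1

Throughout, "w.h.p." means with probability tending to one, and $c,C$ are positive constants that may change from line to line.

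**Proof of Theorem 1.** The case $m=1$ is trivial. For $m\ge2$ and $x\ge0$ we prove the stronger bound
$$\mathbb P\big[\mathrm{FDP}>\alpha_*+x\max\{(R\vee1)^{-1/3},1/\log m\}\big]\le\delta e^{-x}.\tag{A.1}$$
By (A1), we may attach independent fair signs to the null vectors and condition on everything else. Let $V^-\le R^-$ be the null part of the mirror count.

For a half-space, $V-V^-$ is a sum of these signs with coefficients in $\{0,\pm1\}$. By Sauer's lemma for the $2m$ points $\pm Z_i$, at most $N_0$ coefficient vectors occur. By Hoeffding's inequality, outside probability $\delta e^{-x}/2$, all half-spaces satisfy
$$V-V^-\le(c_0^2+2mx)^{1/2}\le c_0(1+x/\log m).$$

For fold $f$ of order $j$, condition also on the signs outside the fold, and put $\eta=1/K_j\le1/2$. Reveal its null signs in decreasing order of $|\hat w_{j,f}^\top Z_i|$. Then $\exp\{2\eta(V_f-V_f^-)-2\eta^2(V_f+V_f^-)\}$ is a supermartingale. By Ville's inequality, outside probability $e^{-y_j-x}$,
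$$V_f\le(1+4\eta)V_f^-+(y_j+x)/\eta\qquad\text{for all }t_f.$$
These exceptional probabilities sum to at most $\delta e^{-x}/2$.

Adding over folds, an admissible candidate of order $j\ge1$ has $V\le\alpha_*R+K_j^2x$. Since $K_j\le y_j$, we have $K_j^3\le c_j\le R$. An admissible half-space has $c_0\le R$. This proves (A.1). ∎

**Proof of Theorem 2.** The assumptions give $c_0=o(m)$. A half-space with $F(h)\ge\eta>0$ and $F(-h)\le\gamma F(h)$ is therefore admissible w.h.p. This proves (a).

For (c), the selected half-space has $F(\hat h)\ge\varrho(w_0,\gamma)-o_P(1)$ and $F(-\hat h)\le\alpha F(\hat h)+o_P(1)$. Thus its direction satisfies $\varrho(\hat w,\gamma')\ge\varrho(w_0,\gamma)-o_P(1)$, which forces $|\hat w-w_0|\le\eta$ w.h.p.

For (b), condition on the data and apply Hoeffding's inequality and Sauer's lemma to the fold labels. W.h.p., for all $j,f,h$, the null count in $h$ within fold $f$ differs from $1/K_j$ times the total null count in $h$ by $O(\sqrt{m\log m})$. By (A2) and $K_j=O(\log m)$, all candidates then satisfy $V\le R^-+o_P(m)$ uniformly. Part (a) gives $R\ge cm$ w.h.p., so $\mathrm{FDP}\le\alpha+o_P(1)$. ∎

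**Proof of Proposition 1.** By linear invariance, take $\Sigma=I$. Fix $M>1$ and $x\in(0,1)$, and define $t$ by $m\{1-\Phi(t)\}=Mk$. Let $T=\{i\notin S:Z_{i1}<-t\}$. Sum the $Z_i$ over $T$, set the first coordinate to zero, and normalize to a unit vector $y$. Consider
$$h=\{z:z_1+x\,y^\top z/t>t\}.$$

For $i\in T$, $y^\top Z_i$ equals $(1+o_P(1))\sqrt{d/(Mk)}\to\infty$ plus a centered normal variable of variance at most one. The overshoot $t(-t-Z_{i1})$ is tight. Hence only $o_P(k)$ members of $T$ lie in $-h$.

For the other nulls, the $y^\top Z_i$ are standard normal, independent of each other and of the first coordinates. For independent standard normal $\xi,\xi'$,
$$\mathbb P(\xi\ge-t,\ \xi+x\xi'/t<-t)\le\frac{\phi(t)}t\,\mathbb E\big(x\xi_+e^{x\xi_+}\big)\le Cx\{1-\Phi(t)\}.$$
Therefore $R^-(h)\le(CxM+1+o_P(1))k$. Counting the nulls with $Z_{i1}>t$ and $y^\top Z_i>0$ gives $R(h)\ge(M/2-o_P(1))k$.

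For small $x$ and all large $M$, the half-space $h$ is thus feasible w.h.p. So the uncorrected rule has $R/k\to\infty$ in probability, while $|S|/k\to1$. ∎

## Appendix B: Proofs of the upper bounds

We use three standard facts:

- $|\chi^2_d-d|\le2\sqrt{dy}+2y$ outside probability $2e^{-y}$.
- The singular values of an $n\times d$ standard normal matrix with $d\le n$ lie within $\sqrt d+O_P(1)$ of $\sqrt n$.
- $\binom ni\le e^k\pi^{-i}$ for $n\le m$.

Put $b'=(\Delta^2-a^2)/(2\Delta)$, so that $b'\to b$ and
$$J=\Delta\psi(b')=\Delta^2/2-L+\Delta\psi(-b').$$
Hence $J\to\infty$ and $\Delta+|\Delta^2/2-L|=O(J)$. Also, $s_0=k\Delta^2/d_0$ satisfies
$$s_0^{-1}\log(1+s_0)=2J/\Delta^2=1-(1+o(1))a^2/\Delta^2.\tag{B.1}$$
This yields the table in Section 4.1. Passing to subsequences, we may assume one of three cases.

- **Case I:** $\Delta/a\to1$. Then $s_0\to\infty$, $d_0=o(kJ)$ and $d_0/k\ge c\Delta/\log\Delta$.
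- **Case II:** $\Delta/a\to\omega\in(1,\infty)$. Then $s_0$ converges in $(0,\infty)$, $\Delta=o(J)$ and $d_0\asymp kJ\asymp kL$.
- **Case III:** $\Delta/a\to\infty$. Then $s_0\to0$ and $d_0\sim k\Delta^4/(4L)$.

In Cases I and II, $d^*\sim d_0=O(kL)$, and $g(xd_0)/g(d_0)$ tends to a strictly increasing function of $x$. Consequently,
$$d\le(1-\varepsilon)d^*\Rightarrow g(d)\le(1-c)kJ,\qquad d\ge(1+\varepsilon/2)d_0\Rightarrow g(d)\ge(1+c)kJ.\tag{B.2}$$

For the first lemma, take $\Sigma=I$ and $\mu=\Delta e_1$. Consider $n\le m$ rows with a given nonnull set $S$, where $|S|/k\to1$. Write $\xi_i$ for the noise in row $i$, and put $Y_T=\sum_{i\in T}Z_i$. For a probability measure $\nu$, define
$$\Lambda_\nu(T;B)=\int_B\exp(u^\top Y_T-|T||u|^2/2)\,\nu(du).$$
We omit $B$ when $B=\mathbb R^d$, and omit $\nu$ when $\nu=N(0,\Delta^2I/d)$. Set
$$s=k\Delta^2/d,\qquad G(t)=\tfrac d2\log(1+ts),\qquad \ell_i=\Delta^2/2+\Delta\xi_{i1}-L.$$

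**Lemma 1.** *In Cases I and II with $d=O(d_0)$, the following hold w.h.p. Parts (i) and (ii) are uniform over $A\subset S$, with $t=|A|/k$.*

(i) $\log\{\pi^{|A|}\Lambda(A)\}=\sum_A\ell_i-G(t)+O(\sqrt{dk}+k)$, *and the remainder is $o(kJ)$.*

(ii) $|\sum_A\ell_i|\le C\sqrt t\,kJ$ *and* $\sum_A\ell_i\le(1+o(1))kJ$. *The latter is an equality if $A$ indexes the $j$ largest $\ell_i$ and $j/k\to\Phi(b)$. In Case II,* $\sum_A\ell_i=tkJ+o(kJ)$.

(iii) *For any given $\nu$, $B$ and family $\mathcal A$ of subsets of $S$,*
$$\sum_{T:\,T\cap S\in\mathcal A}\pi^{|T|}\Lambda_\nu(T;B)\le e^{4k}\max_{A\in\mathcal A}\pi^{|A|}\Lambda_\nu(A;B).$$

*Proof.* A union bound over the subsets of $S$, and the Cauchy–Schwarz inequality, give
$$\Big|\sum_A\xi_i\Big|^2\Big/|A|=d+O(\sqrt{dk}+k),\qquad \Big|\sum_A\xi_{i1}\Big|\le k\sqrt{2t}.\tag{B.3}$$
Gaussian integration gives
$$\log\Lambda(A)=\frac{ts}{1+ts}\frac{|Y_A|^2}{2|A|}-G(t),\tag{B.4}$$
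and this identity holds for any set of rows. Now expand $|Y_A|^2$, using $|A|\Delta^2+d=d(1+ts)$. This gives (i), because $\Delta k\sqrt{2t}/(1+ts)\le\sqrt{dk}$.

The first and last claims of (ii) follow from (B.3). Since $\operatorname{Var}\{(\ell_i)_+\}\le\Delta^2=O(J^2)$, we have $\sum_S(\ell_i)_+=(1+o_P(1))kJ$. The number of positive $\ell_i$ is $k\Phi(b)+o_P(k)$. These indices differ from the top $j$ in $o_P(k)$ places, whose contribution is negligible by the first claim.

For (iii), condition on the nonnull rows. The conditional mean of $\Lambda_\nu(T;B)$ is $\Lambda_\nu(T\cap S;B)$. Also $\sum_{T\cap S=A}\pi^{|T|}\le e^k\pi^{|A|}$ and $|\mathcal A|\le4^k$. Apply Markov's inequality. ∎

**Lemma 2.** *Let $\Pi$ be a uniformly random projection of rank $q<N$ in $\mathbb R^N$, and put $p=q/N$. Let $M$ be symmetric of rank at most two. For $y\ge1$, outside probability $e^{-y}$,*
$$N\operatorname{tr}\{M(\Pi-pI)\}\le\|M\|_F\{2\sqrt{q(1-p)y}+3y\}.$$

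*Proof.* Assume $q\ge1$ and $\|M\|_F=1$. We may fix $\Pi$ and take the eigenvectors $x_1,x_2$ of $M$ to be a uniform orthonormal pair, with eigenvalues $\lambda_1,\lambda_2$. Then $B_1=x_1^\top\Pi x_1\sim\mathrm{Beta}(q/2,(N-q)/2)$.

Given $x_1$, the compression of $\Pi$ to $x_1^\perp$ lies between projections of ranks $q-1$ and $q$. Thus $\lambda_2x_2^\top\Pi x_2\le\lambda_2B_2$, where $B_2\sim\mathrm{Beta}(q'/2,(N-1-q')/2)$ is independent of $B_1$, possibly degenerate, and $q'\in\{q-1,q\}$.

Write $B_1=U/(U+U')$ with independent chi-square variables. Since $B_1$ is independent of $U+U'$, we have $NB_1-q=\mathbb E\{(1-p)U-pU'\mid B_1\}$. Jensen's inequality gives
$$\log\mathbb Ee^{\theta(NB_1-q)}\le q(1-p)\theta^2/(1-2|\theta|),\qquad|\theta|<1/2.$$
The same bound holds for $(N-1)B_2-q'$, which differs from $NB_2-q$ by at most one. Chernoff's bound finishes the proof. ∎

**Proof of Theorem 3(a).** By linear invariance, take $\Sigma=I$ and $\mu=\Delta e_1$. Condition on the nonnull set and the fold labels. Since $K_{j^*}\sim\log k$, we may assume that the training sample satisfies
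$$n/m\to1,\qquad |S|/k\to1,\qquad j\le|S|,\qquad j/k\to\Phi(b).$$

*Cases I and II.* Here $\|Z^\top Z/n-I\|=O_P(\sqrt{kL/m})=o_P(1/L)$. Thus $\Delta(\hat w)=\Delta(Y_{\hat T})+o_P(1)$, and $\hat T$ maximizes $|Y_T|^2$ up to a factor $1-o_P(1/L)$.

Put $\Gamma=kJ-g(d)$, so that $\Gamma\ge ckJ$ by (B.2). Let $T^\circ\subset S$ index the $j$ largest $\ell_i$. We have $|Y_{T^\circ}|^2/j=O_P(kL)$ and $G(j/k)=g(d)+o(kJ)$. Comparing $\hat T$ with $T^\circ$ through (B.4) and Lemma 1 gives
$$\log\{\pi^j\Lambda(\hat T)\}\ge\Gamma-o_P(kJ).\tag{B.5}$$

In Case I, fix $\gamma>0$ and let $B=\{u:|u-\mu|^2>\gamma J\}$. The ratio $\Lambda(T;B)/\Lambda(T)$ is the mass of $B$ under a normal law with mean $\frac{ts}{1+ts}Y_T/|T|$ and covariance at most $I/|T|$, where $t=|T|/k$.

Choose $t_0$ so small that Lemma 1 gives $\pi^{|A|}\Lambda(A)\le e^{\Gamma/2}$ for all $A\subset S$ with $t\le t_0$. For $t>t_0$, we have $G(t)=g(d)+O(d)$, so $\pi^{|A|}\Lambda(A)\le e^{\Gamma+o(kJ)}$. For these $A$, (B.3) shows that the squared distance of the normal mean from $\mu$ is $O(d/k+1)=o(J)$. The mass of $B$ is therefore at most
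$$\mathbb P(\chi_d^2\ge t_0k\gamma J/4)\le e^{-ckJ}.$$
By Lemma 1(iii), $\pi^j\Lambda(\hat T;B)\le e^{\Gamma-ckJ}$ w.h.p.

In view of (B.5), the normal law attached to $\hat T$ gives the ball $B^c$ mass exceeding $1/2$. Its mean, a positive multiple of $Y_{\hat T}$, must lie in that ball. Hence
$$\Delta(Y_{\hat T})\ge\Delta-\gamma J/\Delta\ge\Delta-\gamma\{1+(\Delta-a)_+\}.$$
Since $\gamma$ is arbitrary and $\Delta(\hat w)\le\Delta$, this settles Case I.

In Case II, concavity gives $G(t)\ge tg(d)$ for $t\le1$. Thus $\log\{\pi^{|A|}\Lambda(A)\}\le t\Gamma+o(kJ)$ for such $A$. Lemma 1(iii) and (B.5) force $|\hat T\cap S|/k\to1$ in probability.

Uniformly over vectors $x\in\{0,\pm1\}^n$ with at most $k$ nonzero entries, a union bound gives $|\sum_ix_i\xi_i|^2\le C|x|^2(d+kL)$. Hence $|Y_{\hat T}-Y_S|=o_P(k\Delta)$, and
$$\Delta(\hat w)=(1+o_P(1))\,\Delta\sqrt{s/(1+s)}.$$
Now $s\ge s_0$ and $s_0/(1+s_0)>1-s_0^{-1}\log(1+s_0)$. By (B.1), $\Delta(\hat w)\ge(1+c)a$ w.h.p., as required.

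*Case III.* Put
$$\mathcal E=k\Delta^2,\qquad \mathcal E_n=\frac{n\mathcal E}{n+\mathcal E},\qquad d_n=\frac{dn}{n-d}.$$
The assumption on $d$ implies $d\le(1-c)n$ and $d_n\le(1-\varepsilon)d_0$. Therefore
$$kL=o(\mathcal E_n),\qquad 2\sqrt{d_nkL}\le(\sqrt{1-\varepsilon}+o(1))\mathcal E_n.\tag{B.6}$$

Write $Z=[v,X]$, where $v$ is the first column and $X$ is pure noise. If $d=1$, the terms involving $X$ vanish. Let $P_v$ be the projection onto $v$. Then $P=P_v+\Pi$, and given $v$, $\Pi$ is a uniform projection of rank $d-1$ in $v^\perp$. With $p=(d-1)/(n-1)$ and $u_T=1_T/\sqrt j$, the set $\hat T$ maximizes
$$\Psi(T)=(n-1)u_T^\top P_vu_T+u_T^\top Wu_T,\qquad W=\frac{n-1}{1-p}\{\Pi-p(I-P_v)\}.$$

Let $t=|T\cap S|/j$. Uniformly in $T$, we have $u_T^\top v=(t+o_P(1))\sqrt{\mathcal E}$. Also $|v|^2=(1+o_P(1))(n+\mathcal E)$. So the first term of $\Psi(T)$ is $(t^2+o_P(1))\mathcal E_n$.

Put $x=1_{T\cap S}/\sqrt j$. Lemma 2 and a union bound over the subsets of $S$ give $x^\top Wx=O_P(\sqrt{d_nk}+k)=o_P(\mathcal E_n)$ uniformly. The matrix $u_Tu_T^\top-xx^\top$ has rank at most two and squared Frobenius norm $1-t^2$. At most $\exp\{(1-t)jL+Ck\}$ sets have a given $t$. Applying Lemma 2 again, with $1-t\le1-t^2$ and (B.6), gives
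$$\Psi(T)/\mathcal E_n\le t^2+\sqrt{1-\varepsilon}\,(1-t^2)+o_P(1)$$
uniformly. A fixed $T^\circ\subset S$ of size $j$ has $\Psi(T^\circ)/\mathcal E_n\to1$. Thus $|u_{\hat T}-u_{T^\circ}|\to0$ in probability.

It remains to pass from the set to the direction. Let $(w_1(u),w_2(u))$ be the coefficients of $v$ and $X$ in the regression of $u$ on $Z$.

If $r$ is the residual of $v$ on $X$, then $w_1(u)=u^\top r/|r|^2$, and $|r|\ge c|v|$ w.h.p. The vector $r/|r|^2-v/|v|^2$ has norm at most $1/|r|$, and its direction is uniform in $v^\perp$ given $v$. Its inner products with all the $u_T$ are therefore $O_P(\sqrt{kL/n}/|v|)$. By (B.6),
$$n\Delta w_1(u_{\hat T})=(1+o_P(1))\,\mathcal E_n/\sqrt k.$$

Next, $w_2(u)=(\tilde X^\top\tilde X)^{-1}\tilde X^\top u$ with $\tilde X=(I-P_v)X$. The Wishart matrix $\tilde X^\top\tilde X$ is independent of the orthonormal polar factor of $\tilde X$. So for fixed $u$, $|w_2(u)|^2$ is distributed as $|\Pi u|^2/\chi^2_{n-d+1}$. Lemma 2 gives
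$$n^2|w_2(u_{T^\circ})|^2\le(1+o_P(1))d_n+o_P(kL).$$
Uniformly over $x=u_T-u_{T^\circ}$, it also gives $n|\Pi x|^2\le C|x|^2(d+kL)$. The least singular value of $\tilde X$ exceeds $c\sqrt n$ w.h.p. Hence the last display holds for $\hat T$ as well. Finally, $w_1(u_{\hat T})>0$ w.h.p., and
$$\frac1{\Delta(\hat w)^2}=\frac1{\Delta^2}+\frac{|w_2(u_{\hat T})|^2}{\Delta^2w_1(u_{\hat T})^2}\le\frac{1+o_P(1)}{4L}$$
by (B.6). Thus $\Delta(\hat w)\ge(\sqrt2-o_P(1))a$. ∎

**Proof of Theorem 4(a).** Along a subsequence, let $\alpha_*\to\bar\alpha\in[\alpha/2,\alpha]$. Take $j=j^*$, so that $K=K_j\sim\log k$ and $c_j=o(k)$. Fix $0<x<\bar\alpha\Phi(b)/(1-\bar\alpha)$, and define $z$ by $1-\Phi(z)=x\pi$. Then $z-a\to0$.

Consider the candidate with thresholds $t_f=z(\hat w_{j,f}^\top\Sigma\hat w_{j,f})^{1/2}$. Condition on the fold labels and the data outside fold $f$. By Theorem 3(a), each observation in the fold is rejected with probability $\pi\{x+\Phi(b)+o_P(1)\}$. It enters the mirror count with probability $\pi\{x+o_P(1)\}$. Both error terms are bounded.

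The folds are exchangeable and $k/K\to\infty$. So each fold's counts differ from $k\{x+\Phi(b)\}/K$ and $kx/K$ by $o(k/K)$ in $L^1$. Summing over folds shows that this candidate is admissible w.h.p.

Letting $x$ increase to its upper limit, the reported set has $R/k\ge\Phi(b)/(1-\bar\alpha)-o_P(1)$. By (A.1), $\mathrm{FDP}\le\bar\alpha+o_P(1)$. Hence $\mathrm{Pow}\ge\Phi(b)-o_P(1)$. The reverse inequality follows from part (b). ∎

## Appendix C: Proofs of the lower bounds

W.h.p., $\mathrm{FDP}\le1-\eta$ implies $R\le2k/\eta$. It therefore suffices to bound the true discoveries of procedures with $R\le Ck$.

**Proof of Theorem 4(b).** Only finite $b$ needs proof. Put $v_i=\mu^\top\Sigma^{-1}Z_i/\Delta$ and fix $\gamma>0$. If $v_i\le a-\gamma$, the posterior odds that $i\in S$ are
$$\frac\pi{1-\pi}e^{\Delta v_i-\Delta^2/2}\le2e^{-\gamma\Delta}.$$
Such indices contribute $o_P(k)$ true discoveries. The other nonnulls number $k\Phi(b+\gamma)+o_P(k)$. Let $\gamma\downarrow0$. ∎

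**Proof of Theorem 4(c).** We put a prior on $(\mu,\Sigma)$ and draw $\tilde S$ from the posterior of $S$. It suffices to show that
$$|S\cap\tilde S|=o_P(k).\tag{C.1}$$
Indeed, let $p_i=\mathbb P(i\in S\mid\text{data})$. By uniform integrability, (C.1) gives $\mathbb E\sum p_i^2=\mathbb E|S\cap\tilde S|=o(k)$. The Cauchy–Schwarz inequality then gives $\mathbb E(R-V)=o(k)$ whenever $R\le Ck$. Some parameter does at least as badly as the prior average.

Let $Q$ be the law of the data without signals, and let $\mathcal L$ be the marginal likelihood ratio with respect to $Q$. We use $\mathbb P(\mathcal L\le e^{-k})\le e^{-k}$. This planting device, and the truncated second moment below, are standard; see [3, 15].

*Cases I and II.* Take $\Sigma=I$. Put the signal in the first $\lceil(1+\varepsilon/2)d_0\rceil$ coordinates, discard the uninformative remainder, and call this dimension $d$. Let the prior $\nu$ of $\mu$ be uniform on the sphere of radius $\Delta$.

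The law $N(0,\Delta^2I/d)$ gives the shell $\Delta^2\le|u|^2\le\Delta^2+1$ mass at least $c/\Delta^2$. Spherical averages of $e^{u^\top Y}$ increase with the radius. Thus
$$\Lambda_\nu(A)\le C\Delta^2e^k\Lambda(A)\qquad\text{for }|A|\le2k.\tag{C.2}$$
Condition on $S$ and $\mu$, and rotate so that $\mu=\Delta e_1$. By Lemma 1(iii), w.h.p. the posterior probability of $\{\tilde S\cap S\in\mathcal A,\ \tilde\mu\in B\}$ is at most
$$e^{5k}\max_{A\in\mathcal A}\pi^{|A|}\Lambda_\nu(A;B).\tag{C.3}$$

Fix $t_0>0$ and consider $t=|A|/k\ge t_0$. In Case I, $G(t)=g(d)+o(kJ)$. In Case II, $G(t)\ge tg(d)-o(kJ)$. In both cases, Lemma 1, (B.2) and (C.2) give
$$\pi^{|A|}\Lambda_\nu(A)\le e^{-ckJ}.\tag{C.4}$$
Together with (C.3), this proves (C.1).

*Case III, reduction.* We use triangular transformations, as in the minimax theory of Hotelling's test [9]. Start with independent standard normal noise columns $\zeta_l$, and put $z_l=\mu_l1_S+\zeta_l$. Let the observed columns be
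$$\tilde z_l=z_l+\sum_{i<l}\beta_{il}\tilde z_i,\qquad \beta_{il}\sim N(0,M_l)\ \text{independently}.$$
This is an invertible linear change of coordinates, so it defines a prior on $(\mu,\Sigma)$ with $\Delta$ unchanged.

Let $P_{l-1}$ project onto the span of the first $l-1$ columns, and put $r_l=(I-P_{l-1})z_l$. Given all the $z$'s and the earlier observed columns, $\sum_{i<l}\beta_{il}\tilde z_i$ is normal and nondegenerate on that span. As $M_l\to\infty$, replacing $z_l$ by $r_l$ therefore has a vanishing effect in total variation.

Choose $M_2,M_3,\dots$ successively so that these effects have total expectation at most $1/m$. Up to that error, and jointly with $S$, the data can be simulated from $(r_l)$. So it suffices to prove (C.1) with $(r_l)$ as the data.

If $d>m$, take $\mu=\Delta e_{m+1}$. Then $r_l=0$ for $l>m$, the data are independent of $S$, and (C.1) holds.

Otherwise, let $d'=\lceil(1+\varepsilon/2)d^*\rceil\le(1-c)m$, and put
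$$\kappa_l=1-\frac{l-1}m,\qquad D=\sum_{l\le d'}\kappa_l^{-2}\sim\frac{d'm}{m-d'}.$$
Take $\mu_l=\pm\Delta/(\kappa_l\sqrt D)$ with independent fair signs for $l\le d'$, and $\mu_l=0$ otherwise. We have $(1+\varepsilon/2-o(1))d_0\le D\le Cd_0$. Hence $x_l=k\kappa_l\mu_l^2$ tends to zero uniformly, and
$$\mathcal I:=\tfrac14\sum_lx_l^2=\frac{k^2\Delta^4}{4D}\quad\text{satisfies}\quad ckL\le\mathcal I\le(1-c)kL.\tag{C.5}$$

*Case III, moment bound.* The likelihood ratio of a nonnull set $T$ is
$$\mathcal L_T=\prod_{l\le d'}\cosh(\mu_l1_T^\top r_l)\exp\{-\mu_l^2|(I-P_{l-1})1_T|^2/2\}.$$
Restrict attention to sets with $||T|-k|\le k^{2/3}$. Fix two such sets $S,T$, with $|S\cap T|=tk$.

Under $Q$, each $P_{l-1}$ is a uniform projection. Apply Lemma 2 with $y=\sqrt{mkL}$. Outside $Q$-probability $6me^{-y}$, which is smaller than $e^{-C\mathcal I}$ for every $C$, we have
$$u^\top(I-P_{l-1})u'=\kappa_lu^\top u'+O(k\sqrt{y/m})$$
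for all $l\le d'$ and $u,u'\in\{1_S,1_T\}$. Call this event $\Omega$. Its $l$th condition depends only on the past, and its error term is $o(k)$.

Under that condition, the $l$th arguments of $\cosh$ in $\mathcal L_S$ and $\mathcal L_T$ are conditionally centered normal. Their variances are $x_l(1+o(1))$, and their covariance is $x_l(t+o(1))$. Use $\log\cosh u=u^2/2-u^4/12+O(u^6)$ and $0\le\log\cosh u\le u^2/2$. For $\theta\in[0,1]$, the $l$th factor of $(\mathcal L_S\mathcal L_T)^\theta$ then has conditional mean
$$1+\tfrac12x_l^2\{\theta^2(1+t^2)-\theta+o(1)\}.$$
Iterating gives, uniformly in $S,T,\theta$,
$$\mathbb E_Q[(\mathcal L_S\mathcal L_T)^\theta;\Omega]\le\exp\big[2\mathcal I\{\theta^2(1+t^2)-\theta+o(1)\}\big].\tag{C.6}$$

Fix a small $\gamma>0$, and let $\mathcal G_T=\{\mathcal L_T\le e^{(1+\gamma)\mathcal I}\}$. Taking $S=T$ and $\theta=1/2+\gamma/4$ in (C.6), Markov's inequality gives
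$$\mathbb P_T(\mathcal G_T^c\cap\Omega)\le e^{-(\gamma^2/4-o(1))\mathcal I}.$$
Also $\mathbb E_Q\mathcal L_T^2\le\prod_l\cosh(\mu_l^2|T|)\le e^{C\mathcal I}$, so $\mathbb P_T(\Omega^c)\to0$ by the Cauchy–Schwarz inequality. Thus $\mathbb P_T(\mathcal G_T)\to1$ uniformly.

Now take $\theta=1/(1+t^2)$ in (C.6). Since $2(1-\theta)\le t$,
$$\mathbb E_Q[\mathcal L_S\mathcal L_T;\mathcal G_S\cap\mathcal G_T]\le\exp\{(1+\gamma)t\mathcal I+o(\mathcal I)\}.$$

Given $\mathcal L>0$, the joint law of $(S,\tilde S,\text{data})$ has density $\mathcal L_S\mathcal L_{\tilde S}/\mathcal L$ with respect to two independent prior draws and $Q$. The pair $(\tilde S,\text{data})$ has the same law as $(S,\text{data})$. So w.h.p. both sets have the restricted size, both events $\mathcal G$ hold, and $\mathcal L>e^{-k}$.

Two prior draws overlap in $i$ indices with probability at most $\binom mi\pi^{2i}\le e^{k-iL}$. Therefore
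$$\mathbb P(|S\cap\tilde S|\ge t_0k)\le o(1)+e^{2k}\sum_{t_0k\le i\le2k}\exp\Big[-\frac ik\{kL-(1+\gamma)\mathcal I\}+o(kL)\Big].$$
By (C.5), this tends to zero for small $\gamma$, which proves (C.1).

If $d\ge(1+\varepsilon)d_0$, omit the triangular transformation. The same argument applies with $P_l=0$, $\kappa_l=1$ and $d'=\lceil(1+\varepsilon/2)d_0\rceil$, and then $\Sigma=I$. ∎

**Proof of Theorem 3(b).** Use the spherical prior of Case I, for which $k+\log\Delta=o(d)$ and $d=o(kJ)$. Fix $\gamma>0$ and let $B=\{u:|u_1|\ge\gamma\Delta\}$. We claim that w.h.p. $\pi^{|A|}\Lambda_\nu(A;B)\le e^{-cd}$ for every $A\subset S$. Choose small constants $t_0,\gamma'$, and use Lemma 1 and (C.2) on four ranges of $t=|A|/k$.

- For $t\ge t_0$, the claim follows from (C.4).
- For $s^{-1/2}\le t<t_0$, we have $G(t)\ge g(d)/2\ge kJ/2$, while $\sum_A\ell_i\le kJ/4$.
- For $\gamma'/s\le t<s^{-1/2}$, we have $G(t)\ge\frac d2\log(1+\gamma')$, while $\sum_A\ell_i\le Cs^{-1/4}g(d)=o(d)$.
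- For $t<\gamma'/s$, (B.3) gives $\Delta|Y_A|\le d(\gamma'+\sqrt{2\gamma'})$, while $\nu(B)\le2e^{-\gamma^2d/2}$.

This proves the claim. By (C.3), a posterior draw $\tilde\mu$ satisfies $\mu^\top\tilde\mu/\Delta^2\to0$ in probability. Every unit-vector estimator therefore obeys
$$\mathbb E(\hat w^\top\mu)^2\le\mathbb E\big\|\mathbb E(\mu\mu^\top\mid\text{data})\big\|_F\le\{\mathbb E(\mu^\top\tilde\mu)^2\}^{1/2}=o(\Delta^2).$$
Some $\mu$ does at least as badly as this average. ∎
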